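\documentclass[10pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[An elementary proof of Hodges's formula]{An elementary proof of
Hodges's counterexample formula for the Reiner--Shimozono conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Hodges disproved the Reiner--Shimozono conjecture by evaluating a
Demazure-atom coefficient in an infinite family of products of two key
polynomials. We give a short proof of his formula for all values of its
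parameters. An induction on divided differences takes the place of the
theory of Demazure modules, and a first-order binomial expansion takes
the place of flagged Schur polynomials and signed enumeration. Beyond
the construction of the key and atom bases, we use only the bialternant
formula and the one-box Pieri rule for Schur polynomials.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Reiner and Shimozono conjectured that a product of two key polynomials
is always a nonnegative combination of Demazure atoms. This is true in
three variables \cite{Pun} and when one factor is a Schur polynomial
\cite{HLMW}, but Hodges recently showed that it fails in $28$ variables
\cite{Hodges}. He obtained an exact formula for a family of atom
coefficients, working from a presentation of Demazure modules by
generators and relations. In this paper, we derive his formula directly
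from the recursion that defines key polynomials.

We begin with notation. The group $S_n$ permutes the variables
$x_1,\ldots,x_n$ and the coordinates of $\mathbb Z^n$, and $s_i$ is the
transposition of $i$ and $i+1$. The operators
\begin{equation}\label{eq:operators}
 \pi_i f=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}},
 \qquad \overline\pi_i=\pi_i-1\qquad(1\le i<n)
\end{equation}
act on Laurent polynomials, and $\pi_i^2=\pi_i$. Because of the braid
relations, their products $\pi_\sigma$ and $\overline\pi_\sigma$ along a
reduced word for $\sigma\in S_n$ depend only on $\sigma$. Write
$u\in\mathbb Z^n$ as $u=\sigma u^+$, with $u^+$ weakly decreasing and
$\sigma$ as short as possible. The \emph{key polynomial} of $u$ is
$\kappa_u=\pi_\sigma x^{u^+}$, and its \emph{Demazure atom} is
$\mathcal A_u=\overline\pi_\sigma x^{u^+}$. Both are homogeneous of
degree $|u|=\sum_iu_i$. They equal $x^u$ when $u=u^+$, and
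\begin{equation}\label{eq:recursion}
 \kappa_u=\pi_i\kappa_{s_iu},\qquad
 \mathcal A_u=\overline\pi_i\mathcal A_{s_iu}
 \qquad\text{when }u_i<u_{i+1}.
\end{equation}
The atoms indexed by weak compositions $c\in\mathbb Z_{\ge0}^n$ are a
basis of $\mathbb Z[x_1,\ldots,x_n]$ \cite{LS}. We denote the
coordinates of $f$ in this basis by $[\mathcal A_c]f$, and its monomial
coefficients by $[x^u]f$. In the following statement, $r^k$ stands for
$k\ge0$ consecutive entries equal to $r$.

\begin{maintheorem}[{Hodges \cite[Theorem~1.1]{Hodges}}]\label{thm:family}
Given integers $p,q\ge1$ and $\delta\ge p+q$, put $m=p+q-1$ and
consider the weak compositions of length $4m$
\[
\begin{aligned}
 a&=(0^p,\delta^q,\ 2\delta,3\delta,\ldots,(m+1)\delta,\
     0^{p-1},\delta^{q-1},\ (m+1)\delta,m\delta,\ldots,2\delta),\\
 b&=(\delta^p,0^q,\ (m+1)\delta,m\delta,\ldots,2\delta,\
     \delta^{p-1},0^{q-1},\ 2\delta,3\delta,\ldots,(m+1)\delta),\\
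 c&=\bigl((\delta+1)^{m+1},\ ((m+3)\delta-1)^m,\
     (\delta+1)^{m-1},\ ((m+3)\delta-1)^m\bigr).
\end{aligned}
\]
Then
\begin{equation}\label{eq:value}
 [\mathcal A_c](\kappa_a\kappa_b)=N(m,p)\bigl(2-(p-2)(q-2)\bigr),
\end{equation}
where $N(m,p)$ is the Narayana number
\begin{equation}\label{eq:narayana}
 N(m,p)=\frac1m\binom mp\binom m{p-1}
       =\frac m{pq}\binom{m-1}{p-1}^{\!2}.
\end{equation}
Hence the coefficient is negative exactly when $(p-2)(q-2)>2$.
\end{maintheorem}

\noindent For example, $p=q=4$ and $\delta=8$ give the value $-350$ in
$28$ variables.

\subsection{Coefficient extraction and the method of proof}

We keep the starting point of Hodges's argument, which is to write the
atom coefficient as a constant term involving three keys and then
replace each key by a product of geometric series. Both the
justification of this replacement and the evaluation that follows it
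become simpler.

In \cite[Section~2]{Hodges}, the replacement rests on the Demazure
character formula, Joseph's presentation of Demazure modules
\cite{Joseph}, and the Poincar\'e--Birkhoff--Witt theorem. We obtain it
in Lemma~\ref{lem:approximation} by applying \eqref{eq:recursion} at the
last ascent of $u$. For that choice of $i$, the reflection $s_i$ carries
negligible terms to negligible terms.

In \cite[Sections~3--4]{Hodges}, half of the variables are then
eliminated by the flagged Jacobi--Trudi identity \cite{Wachs}, and the
resulting sums over Hall-admissible subsets are evaluated by a signed
count. We eliminate the other half. These variables fall into $m$
independent pairs, and every pair contributes the same quadratic
polynomial. For degree reasons, only two terms in the binomial expansion
of its $m$th power matter.

\subsection{Related work}

The family in Theorem~\ref{thm:family} and its coefficient are due to
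Hodges. He also deduces from the theorem a negative answer to a question
of van der Kallen on relative Schubert filtrations, and the failure of
atom positivity for products of Lascoux polynomials
\cite[Corollaries~1.2 and~1.3]{Hodges}. Our
Proposition~\ref{prop:extraction} is the case of his rational
coefficient formula that the theorem requires, with a new proof.

The duality between keys and atoms is a theorem of Fu and Lascoux
\cite{FL}. We include a proof, based on their idea of using adjointness
of divided differences, so that the argument is self-contained.
Expanding Demazure operators in geometric series is a familiar device;
Alexandersson \cite{AlexStretch} uses it to study stretched key and
Schubert coefficients. In \cite{AlexLLT}, he uses a $t$-analogue of the
duality and an explicit computation to disprove a different
atom-positivity conjecture, for flagged LLT polynomials.

Section~\ref{sec:extraction} reduces atom coefficients to coefficients
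of a rational function. Section~\ref{sec:family} carries out the
evaluation and proves Theorem~\ref{thm:family}.

\section{Coefficient extraction by divided differences}
\label{sec:extraction}

In this section we approximate a key near its monomial $x^u$, and
combine the approximation with duality.

Put $z_i=x_i/x_{i+1}$ and
$\mathbb Z[[z]]=\mathbb Z[[z_1,\ldots,z_{n-1}]]$. If $|\nu|=0$, then
\begin{equation}\label{eq:prefix}
 x^\nu=\prod_{k=1}^{n-1}z_k^{\nu_1+\cdots+\nu_k}.
\end{equation}
In these variables, \eqref{eq:operators} reads
\begin{equation}\label{eq:pi-z}
 (1-z_i)\,\pi_if=s_if-z_if.
\end{equation}
For $u\in\mathbb Z^n$, define
\[
 \Delta=\prod_{i<j}(1-x_i/x_j),\qquad
 D_u=\prod_{\substack{i<j\\u_i<u_j}}(1-x_i/x_j).
\]
These are polynomials in $z$ with constant term $1$, so they are units
of $\mathbb Z[[z]]$. Every induction in this section is on the number of
factors of $D_u$.

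\subsection{Approximating a key polynomial}

We first observe that
\begin{equation}\label{eq:degree}
 \deg_{x_j}\kappa_u\le\max(u_j,\ldots,u_n)\qquad(1\le j\le n).
\end{equation}
This is clear if $u=u^+$. If $u_i<u_{i+1}$, the bounds for $s_iu$ are at
most those for $u$, and the bounds for $u$ at $j=i$ and $j=i+1$ are
equal. The exponents of $\pi_ix^\nu$ lie on the segment from $\nu$ to
$s_i\nu$, so $\pi_i$ preserves the bounds for $u$. Now
\eqref{eq:degree} follows by induction from \eqref{eq:recursion}.

For an integer $\delta\ge1$, call $u$ \emph{$\delta$-separated} if any
two unequal entries of $u$ differ by at least $\delta$. Let $I_\delta$
be the ideal $(z_1^{\delta+1},\ldots,z_{n-1}^{\delta+1})$ of
$\mathbb Z[[z]]$.

\begin{lemma}\label{lem:approximation}
If $u\in\mathbb Z^n$ is $\delta$-separated, then
$x^{-u}\kappa_u\in D_u^{-1}+I_\delta$.
\end{lemma}

\begin{proof}
Put $F_u=x^{-u}\kappa_uD_u$, a Laurent polynomial in $z$. Since $D_u$ is
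a unit, the claim is equivalent to $F_u\in1+I_\delta$. If $u=u^+$, then
$F_u=1$. Otherwise, let $k$ be the largest index with $u_k<u_{k+1}$, and
put $v=s_ku$. The reflection $s_k$ permutes the pairs $i<j$ other than
$(k,k+1)$, so $D_u=(1-z_k)\,s_kD_v$. By \eqref{eq:recursion} and
\eqref{eq:pi-z},
\[
 F_u=x^{-u}(s_kD_v)(s_k\kappa_v-z_k\kappa_v)
    =s_kF_v-z_k^{\,u_{k+1}-u_k+1}\,(s_kD_v)\,(x^{-v}\kappa_v).
\]
The subtracted term lies in $I_\delta$, because $u_{k+1}-u_k\ge\delta$,
the factors of $s_kD_v$ are among those of $D_u$, and
$x^{-v}\kappa_v\in\mathbb Z[[z]]$ by induction. It remains to show that
$s_kF_v\in1+I_\delta$.

Let $z^\gamma$ be a monomial of $F_v-1$, and set
$\gamma_0=\gamma_n=0$. By induction, all $\gamma_j$ are nonnegative and
at least one exceeds $\delta$. Our choice of $k$ gives
$v_k=\max(v_k,\ldots,v_n)$. Thus $D_v$ has no factor of the form
$1-x_k/x_j$, and \eqref{eq:degree} shows that $\deg_{x_k}F_v\le0$. This
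means that
\[
 \gamma_k\le\gamma_{k-1}.
\]
In particular, $\gamma_j>\delta$ for some $j\ne k$. Applying $s_k$ to
$z^\gamma$ changes only the exponent of $z_k$, which becomes
$\gamma_{k-1}-\gamma_k+\gamma_{k+1}\ge0$. Hence
$s_kz^\gamma\in I_\delta$, as required.
\end{proof}

\subsection{Duality and the rational formula}

For Laurent polynomials $f$ and $g$, put
$\langle f,g\rangle=[x^0](fg\Delta)$. We will use the standard rule
\begin{equation}\label{eq:action}
 \pi_i\kappa_u=
 \begin{cases}
  \kappa_{s_iu},&u_i>u_{i+1},\\
  \kappa_u,&u_i\le u_{i+1}.
 \end{cases}
\end{equation}
For $u_i\ne u_{i+1}$, it follows from \eqref{eq:recursion} and
$\pi_i^2=\pi_i$. For $u_i=u_{i+1}$, note that the shortest $\sigma$ with
$u=\sigma u^+$ keeps equal entries in order. So $s_i\sigma=\sigma s_j$
for some $s_j$ fixing $u^+$, this permutation is longer than $\sigma$,
and $\pi_i\kappa_u=\pi_\sigma\pi_jx^{u^+}=\kappa_u$.

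\begin{lemma}[{Fu--Lascoux \cite[Theorem~15]{FL}}]\label{lem:duality}
For $u,v\in\mathbb Z^n$, the pairing
$\langle\mathcal A_u,\kappa_{-v}\rangle$ is $1$ if $u=v$ and $0$
otherwise.
\end{lemma}

\begin{proof}
Write $\Delta=(1-z_i)\Delta_i$, so that $\Delta_i$ is fixed by $s_i$. By
\eqref{eq:pi-z},
\[
 \langle\pi_if,g\rangle=[x^0](\Delta_i\,g\,s_if)-[x^0](\Delta_iz_ifg).
\]
Since $s_i$ preserves constant terms, this is symmetric in $f$ and $g$.
Thus $\pi_i$ is self-adjoint.

Write $u\preceq v$ for dominance order, meaning that $|u|=|v|$ and all
prefix sums of $v-u$ are nonnegative. Every integer vector is
$1$-separated, so Lemma~\ref{lem:approximation} shows that
$x^{v-u}\kappa_u\kappa_{-v}\Delta$ lies in $\mathbb Z[[z]]$ and has
constant term $1$. By \eqref{eq:prefix}, the pairing
$\langle\kappa_u,\kappa_{-v}\rangle$ therefore vanishes unless
$u\preceq v$, and it equals $1$ if $u=v$.

Suppose first that $u=u^+$, so that $\mathcal A_u=\kappa_u$. Let $u^-$
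and $v^-$ be the weakly increasing rearrangements of $u$ and $v$. Moving
the operators that define $\kappa_{-v}$ across the pairing and using
\eqref{eq:action}, we get
$\langle\kappa_u,\kappa_{-v}\rangle=\langle\kappa_w,\kappa_{-v^-}\rangle$
for some rearrangement $w$ of $u$. If this number is nonzero, then
\[
 u\preceq v\preceq v^+\qquad\text{and}\qquad u^-\preceq w\preceq v^-.
\]
Reversing coordinates in the second chain gives $v^+\preceq u$, so
$u=v$. This settles the case $u=u^+$.

Now suppose that $u_i<u_{i+1}$. Then
$\langle\mathcal A_u,\kappa_{-v}\rangle
=\langle\mathcal A_{s_iu},\overline\pi_i\kappa_{-v}\rangle$.
If $v_i\ge v_{i+1}$, then $u\ne v$, and
$\overline\pi_i\kappa_{-v}=0$ by \eqref{eq:action}. If $v_i<v_{i+1}$,
then $\overline\pi_i\kappa_{-v}=\kappa_{-s_iv}-\kappa_{-v}$ and
$s_iu\ne v$, so the claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:extraction}
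Let $a,b,c$ be $\delta$-separated weak compositions with
$|a|+|b|=|c|$. If every prefix sum of $c-a-b$ lies between $0$ and
$\delta$, then
\[
 [\mathcal A_c](\kappa_a\kappa_b)
 =[x^{c-a-b}]\,\frac{\Delta}{D_aD_bD_{-c}},
\]
where the quotient is expanded in $\mathbb Z[[z]]$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:duality} gives
\[
 [\mathcal A_c](\kappa_a\kappa_b)
 =\langle\kappa_a\kappa_b,\kappa_{-c}\rangle
 =[x^{c-a-b}]\,(x^{-a}\kappa_a)(x^{-b}\kappa_b)(x^c\kappa_{-c})\,\Delta.
\]
By \eqref{eq:prefix}, the monomial $x^{c-a-b}$ occurs in no element of
$I_\delta$. We may therefore work modulo $I_\delta$ and apply
Lemma~\ref{lem:approximation} to $a$, $b$, and $-c$.
\end{proof}

\section{The counterexample family}\label{sec:family}

We first compute a coefficient in a power of a quadratic polynomial, and
then identify it with the atom coefficient of Theorem~\ref{thm:family}.

\subsection{Evaluating a power of a quadratic}

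For an ordered set of variables $Z=(y_1,\ldots,y_d)$, let $e_k(Z)$ and
$h_k(Z)$ be the elementary and complete symmetric polynomials, and put
\[
 \bar e(Z)=\sum_{i=1}^dy_i^{-1},\qquad
 \Delta(Z)=\prod_{i<j}(1-y_i/y_j),\qquad
 \phi_Z(f)=[y_1\cdots y_d]\,\Delta(Z)f.
\]
The functional $\phi_Z$ vanishes on terms whose total degree in $Z$ is
not $d$.

\begin{lemma}\label{lem:pieri}
For $0\le k\le d$,
\[
 \phi_Z\bigl(e_k(Z)\,e_1(Z)^{d-k}\bigr)=1,\qquad
 \phi_Z\bigl(\bar e(Z)\,e_1(Z)^{d+1}\bigr)=d.
\]
\end{lemma}

\begin{proof}
Both identities are trivial for $d=0$, so let $d\ge1$ and
$\rho=(d-1,\ldots,1,0)$. By the bialternant formula
\cite[I.(3.1)]{Macdonald}, the coefficient of the Schur polynomial
$s_\lambda$ in a symmetric polynomial $f$ is
$[y^{\lambda+\rho}]f\prod_{i<j}(y_i-y_j)$. Dividing by $y^\rho$ and
reversing the variables shows that the coefficient of $s_{(r^d)}$ is
$[(y_1\cdots y_d)^r]\,\Delta(Z)f$.

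The Pieri rule \cite[I.(5.16)]{Macdonald} says that $e_1s_\mu$ is the sum
of the $s_\lambda$ with $\lambda$ obtained by adding one box to $\mu$.
Since $e_k=s_{(1^k)}$ and $\bar e=e_{d-1}/(y_1\cdots y_d)$, our two
numbers count the standard tableaux of shapes $(1^d)/(1^k)$ and
$(2^d)/(1^{d-1})$. The first shape is a column and has one tableau. The
second is a column of $d$ boxes with an extra box to the left of its
bottom box. Its tableaux are determined by the entry in the extra box,
which can be any of $1,\ldots,d$.
\end{proof}

Fix $p,q\ge1$ and $m=p+q-1$. Let $X,Y,X',Y'$ be disjoint ordered sets
of $p$, $q$, $p-1$, $q-1$ variables, respectively. We write
concatenation as juxtaposition, and set $U=XY$ and $U'=X'Y'$.

\begin{lemma}\label{lem:quadratic}
The coefficient of $\prod_{x\in UU'}x$ in
\begin{equation}\label{eq:quadratic}
 \Delta(XX')\,\Delta(YY')\,\bigl(e_1(U)e_1(U')+e_2(U)\bigr)^m
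\end{equation}
is $N(m,p)(2m-pq)$.
\end{lemma}

\begin{proof}
Put $E=e_1(U)$ and $G=e_1(U')$, and order terms by their total degree in
$U$. Then
\begin{align*}
 \bigl(EG+e_2(U)\bigr)^m&=E^mG^m+m\,e_2(U)E^{m-1}G^{m-1}+\cdots,\\
 \Delta(XX')\Delta(YY')&=\Delta(X)\Delta(Y)\Delta(X')\Delta(Y')
  \bigl(1-e_1(X)\bar e(X')-e_1(Y)\bar e(Y')+\cdots\bigr).
\end{align*}
The displayed terms have degrees $m$ and $m+1$ in the first line, and
$0$ and $1$ in the second; the omitted terms have higher degree. The
monomial to be extracted has degree $m+1$ in $U$. With
$\phi=\phi_X\phi_Y$ and $\phi'=\phi_{X'}\phi_{Y'}$, its coefficient is
therefore
\begin{equation}\label{eq:three-terms}
 m\,\phi\bigl(e_2(U)E^{m-1}\bigr)\phi'\bigl(G^{m-1}\bigr)
 -\phi\bigl(e_1(X)E^m\bigr)\phi'\bigl(\bar e(X')G^m\bigr)
 -\phi\bigl(e_1(Y)E^m\bigr)\phi'\bigl(\bar e(Y')G^m\bigr).
\end{equation}

Substitute $e_2(U)=e_2(X)+e_1(X)e_1(Y)+e_2(Y)$, and expand the powers of
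$E=e_1(X)+e_1(Y)$ and $G=e_1(X')+e_1(Y')$. In each binomial expansion,
at most one term has the required degrees. Lemma~\ref{lem:pieri} and
\eqref{eq:narayana} show that the first product in
\eqref{eq:three-terms} is
\[
 m\left(\binom{m-1}{p-2}+\binom{m-1}{p-1}+\binom{m-1}{p}\right)
 \binom{m-1}{p-1}
 =\bigl(p(p-1)+pq+q(q-1)\bigr)N(m,p),
\]
where binomial coefficients outside their usual range are zero. In the
same way, the second product is
\[
 \binom m{p-1}\cdot(p-1)\binom mp=m(p-1)N(m,p).
\]
Exchanging the roles of $p$ and $q$ shows that the third is
$m(q-1)N(m,p)$. Since $p(p-1)+pq+q(q-1)=m(m+1)-pq$, the expression
\eqref{eq:three-terms} equals
\[
 \bigl(m(m+1)-pq-m(m-1)\bigr)N(m,p)=(2m-pq)N(m,p).\qedhere
\]
\end{proof}

\subsection{Proof of Hodges's formula}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Rename the variables $x_1,\ldots,x_{4m}$, in order, as
\[
 X,\quad Y,\quad t_1,\ldots,t_m,\quad X',\quad Y',\quad t'_m,\ldots,t'_1,
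\]
with $X,Y,X',Y'$ as above. Call the variables in $UU'$ \emph{sources}
and the remaining variables \emph{sinks}. The compositions are constant
on each of the following $m+2$ classes of variables.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|c}
 \text{class}&a&b&c&c-a-b\\ \hline
 XX'&0&\delta&\delta+1&1\\
 YY'&\delta&0&\delta+1&1\\
 \{t_j,t'_j\}\ \ (1\le j\le m)&(j+1)\delta&(m+2-j)\delta&(m+3)\delta-1&-1
\end{array}
\]
The entries of $a$ and $b$ are multiples of $\delta$, and the two values
of $c$ differ by $(m+2)\delta-2\ge\delta$. So all three are
$\delta$-separated. The vector $c-a-b=(1^{m+1},(-1)^m,1^{m-1},(-1)^m)$
has sum zero, and its prefix sums lie between $0$ and $m+1\le\delta$.
Thus Proposition~\ref{prop:extraction} applies.

If the variable $x$ precedes the variable $y$, then $1-x/y$ has exponent
$1-r$ in $\Delta/(D_aD_bD_{-c})$, where $r$ is the number of vectors
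among $a,b,-c$ that strictly increase from $x$ to $y$. Within a class,
$r=0$. For two sources or two sinks in different classes, the values of
$c$ and of $a+b$ agree while those of $a$ differ, so $r=1$. From a sink
to a source only $-c$ increases, so again $r=1$. From a source to a
sink, $a$ and $b$ increase and $-c$ decreases, so $r=2$. Consequently,
\begin{equation}\label{eq:kernel}
 \frac{\Delta}{D_aD_bD_{-c}}
 =\Delta(XX')\,\Delta(YY')\prod_{j=1}^m
 \frac{1-t_j/t'_j}
      {\prod_{x\in U}(1-x/t_j)\prod_{x\in UU'}(1-x/t'_j)}.
\end{equation}

We need the coefficient of
$x^{c-a-b}=\prod_{x\in UU'}x\cdot\prod_j(t_jt'_j)^{-1}$ in
\eqref{eq:kernel}. The sinks $t_j,t'_j$ occur only in the $j$th
fraction. The coefficient of $(t_jt'_j)^{-1}$ in that fraction is
\[
 h_1(U)\,h_1(UU')-h_2(U)=e_1(U)e_1(U')+e_2(U),
\]
independently of $j$. Extracting all the sinks therefore leaves
\eqref{eq:quadratic}, and Lemma~\ref{lem:quadratic} gives
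\[
 [\mathcal A_c](\kappa_a\kappa_b)=N(m,p)(2m-pq)
 =N(m,p)\bigl(2-(p-2)(q-2)\bigr).
\]
This is \eqref{eq:value}. The assertion about the sign follows because
$N(m,p)>0$.
\end{proof}

\begin{remark}
The quadratic in \eqref{eq:quadratic} equals $e_2(UU')-e_2(U')$. If the
term $-e_2(U')$ were absent, its $m$th power would be a nonnegative
combination of products $s_\lambda(XX')s_\mu(YY')$, and the coefficient
in Lemma~\ref{lem:quadratic} would be nonnegative. The term is present
because the sinks $t_1,\ldots,t_m$ precede $U'$.
\end{remark}

\end{document}
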